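# Short proofs of existence and Hölder regularity for harmonic maps between singular metric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Guo's existence theorem for the Dirichlet problem for maps from a compact space with a doubling measure and a Poincaré inequality into a space that is 1-complemented in an ultra-completion. The generalized Rellich theorem used in earlier proofs is replaced by step maps and McShane's formula on a finite set. We also give a short proof of Guo's second main result, interior Hölder continuity for CAT(0) targets, under weaker hypotheses.

## 1. The existence theorem

### Setting

Throughout, $(X,d,\mu)$ is a metric measure space in which balls have finite positive measure. Maps are measurable and essentially separably valued. We write $\langle f\rangle_A$ for the mean of $f$ over $A$, and $D(u,v)=\|d(u,v)\|_{L^2}$. The constant $C$ may change from line to line.

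For a metric space $Z$, the Newtonian space $N^{1,2}(X,Z)$ consists of the $L^2$ maps with an upper gradient in $L^2$. The minimal weak upper gradient of $u$ is $g_u$. We always use Newtonian representatives, and "q.e." means outside a set of 2-capacity zero.

Let $\omega$ be a non-principal ultrafilter on $\mathbb N$. The ultra-completion $Y_\omega$ of $Y$ consists of the classes $[y_k]_k$ of bounded sequences, with distance $\lim_\omega d(y_k,y_k')$. It is complete and contains $Y$ as the constant sequences.

An *energy* $\mathcal E$ on a compact space $X$ assigns a number to each Newtonian map from $X$ to a metric space, and is not increased by shortening distances:

- **(B0)** If $d(v(x),v(x'))\le d(u(x),u(x'))$ for all $x,x'$, then $\mathcal E(v)\le\mathcal E(u)$.

It has *property $\mathcal B$* [G, Definition 3.1] if the following hold.

- **(B1)** For each target, $C^{-1}\|g_u\|_2^2\le\mathcal E(u)\le C\|g_u\|_2^2$.
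- **(B2)** The measure $\mu$ is doubling. There is $\lambda\ge1$ such that $\langle|f-\langle f\rangle_B|\rangle_B\le Cr\langle g^2\rangle_{\lambda B}^{1/2}$ for all balls $B$ of radius $r$ and all integrable real functions $f$ with upper gradient $g$.
- **(B3)** For each target $Z$, the energy is lower semicontinuous on $N^{1,2}(X,Z)$ under $L^2$ convergence.

In [G], (B2) is stated locally, which is equivalent on a compact space.

The convention that $\mathcal E$ is defined for varying targets and is monotone is implicit in [G]. The proof there applies (B3) in an auxiliary target, and uses that $\mathcal E$ is preserved by isometric embeddings and not increased by a 1-Lipschitz retraction. Condition (B0) is immediate for the three energies of [G]: Korevaar–Schoen, Kuwae–Shioya and upper gradient. Remark 1 shows that our argument needs only the instances of (B0) used in [G]. Remark 2 shows that the theorem is false without some such convention.

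**Theorem A** ([G, Theorem 1.1]). *Let $X$ be compact and let $\mathcal E$ have property $\mathcal B$. Suppose there is a 1-Lipschitz retraction $P\colon Y_\omega\to Y$ for some $\omega$. Then for every $\Omega\subset X$ and every $\phi\in N^{1,2}(X,Y)$, the energy $\mathcal E$ attains its infimum on*
$$\{u\in N^{1,2}(X,Y):\ u=\phi\text{ q.e. on }X\setminus\Omega\}.$$

### Previous proofs

Korevaar and Schoen [KS] solved the Dirichlet problem for CAT(0) targets by convexity, which is not available here. Guo and Wenger [GW] treated the targets of Theorem A, for Euclidean domains, through a generalized Rellich theorem. Their argument has the following steps:

1. Truncate the maps to Lipschitz maps into an injective space.
2. Embed copies of the target in a common space, by an extension of Gromov's compactness theorem.
3. Extract an $L^1$ limit by Arzelà–Ascoli and a diagonal argument.
4. Improve the convergence by the Sobolev embedding.
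5. Transfer the limit to $Y_\omega$ along an almost everywhere convergent subsequence.

Guo [G] and Guo, Huang, Wang and Xu [GHWX] rely on this compactness theorem.

More recently, Ikonen and Wenger [IW] constructed ultralimits of Sobolev maps on Euclidean domains without passing to subsequences. They use Lusin–Lipschitz approximation, and obtain lower semicontinuity from a Gromov-type embedding theorem. Caković and Soultanis [CS] construct ultralimits of Hajłasz–Sobolev maps on varying domains, in the framework of pointed measured Gromov convergence.

### What is new

Our proof uses none of steps 1–5. It uses no Rellich theorem, not even the scalar one, and no maximal function theorem. It rests on two observations.

- Ultralimits of step maps on a fixed finite partition involve only finitely many points, so measurability and passage to the limit in integrals are automatic.
- Lower semicontinuity does not require isometric embeddings into a common space. It is enough to have 1-Lipschitz maps into $\ell^\infty$, and these are given by the explicit formula (4) below.

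The ingredients are classical: telescoping along balls (see [HK]), step approximation as in proofs of Rellich's theorem, and McShane's formula [McS]. Taking ultralimits of approximations and then refining them is also the scheme of [IW], with Lipschitz approximations.

Section 4 treats the second main result of [G]. It is independent of Section 3.

## 2. Two elementary lemmas

Besides the Lebesgue differentiation theorem and Mazur's lemma, the proof of Theorem A uses two textbook facts from [HKST, Chapter 7].

- **(N1)** Newtonian maps that agree a.e. agree q.e. A Newtonian map remains Newtonian when changed on a set of capacity zero. Countable unions of such sets have capacity zero.
- **(N2)** Let $V$ be a Banach space. Suppose $f_n\in N^{1,2}(X,V)$ converge to $f$ in $L^2$, and have weak upper gradients that converge in $L^2$. Then $f$ has a Newtonian representative, and a subsequence of $f_n$ converges to it q.e. [HKST, Proposition 7.3.7].

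**Lemma 1 (step maps).** *Let $\mu$ be doubling, $u\in L^2_{\rm loc}(X,Z)$, $U\subset X$ a Borel set and $r>0$. Let $\nu$ be a finite Borel measure. Suppose that every function $f=d(u,z)$, $z\in Z$, satisfies*
$$\langle|f-\langle f\rangle_B|\rangle_B\le Ct\Big(\frac{\nu(\lambda B)}{\mu(\lambda B)}\Big)^{1/2}\quad\text{for }B=B(x,t),\ x\in U,\ t\le2r.\tag{1}$$
*Then for every finite Borel partition of $U$ into pieces of diameter at most $r$, there is a map $s\colon U\to Z$, constant on each piece, with*
$$\int_U d(u,s)^2\,d\mu\le Cr^2\nu(X).$$
*In particular, under (B2), for $U=X$ and $u\in N^{1,2}(X,Z)$ we can achieve $D(u,s)\le Cr\|g_u\|_2$.*

*Proof.* Put $r_j=2^{1-j}r$, $B_j(x)=B(x,r_j)$ and
$$G(x)=\sum_{j\ge0}r_j\Big(\frac{\nu(\lambda B_j(x))}{\mu(\lambda B_j(x))}\Big)^{1/2}.$$
If $d(x,y)<t$, then $\mu(B(y,t))\le C\mu(B(x,t))$. Fubini's theorem therefore gives
$$\int_U\frac{\nu(B(x,t))}{\mu(B(x,t))}\,d\mu(x)\le C\nu(X).$$
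Summing over $j$, we get $\|G\|_{L^2(U)}\le Cr\,\nu(X)^{1/2}$.

Let $x,x'\in U$ be Lebesgue points of $f=d(u,z)$ with $d(x,x')\le r$. In the chain
$$\cdots\subset B_1(x)\subset B_0(x)\supset B_1(x')\supset B_2(x')\supset\cdots$$
consecutive balls have comparable measures. Estimating the differences of consecutive means by (1) and summing gives $|f(x)-f(x')|\le C(G(x)+G(x'))$. Let $z$ run through a countable dense subset of the essential range of $u$. We obtain a null set $N$ such that
$$d(u(x),u(x'))\le C(G(x)+G(x'))\quad\text{for }x,x'\in U\setminus N,\ d(x,x')\le r.$$

In each piece $A$ of positive measure, choose $x_A\in A\setminus N$ with $G(x_A)^2\le\langle G^2\rangle_A$, and set $s=u(x_A)$ on $A$. On null pieces take any constant. Then $\int_A d(u,s)^2\le C\int_A G^2$, and we sum over $A$. For the last assertion take $\nu=g_u^2\mu$. ∎

The proof uses doubling only for balls centred in $U$ of radius at most $2\lambda r$.

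**Lemma 2 (zero boundary values).** *Let $V$ be a Banach space and $F\subset X$. Suppose that $f_n\in N^{1,2}(X,V)$ vanish q.e. on $F$, that $\sup_n\|g_{f_n}\|_2<\infty$, and that $f_n\to f$ in $L^2$. Then $f$ has a Newtonian representative, and it vanishes q.e. on $F$.*

*Proof.* A subsequence of $g_{f_n}$ converges weakly in $L^2(X)$. By Mazur's lemma, convex combinations of its tails converge strongly. They are weak upper gradients of the same combinations of the $f_n$, which converge to $f$ and vanish q.e. on $F$. Apply (N2) and (N1). ∎

## 3. Proof of Theorem A

Put $F=X\setminus\Omega$. If $F$ has capacity zero, then constant maps are admissible and have zero energy. So assume that $F$ has positive capacity. Let $(u_k)$ be a minimizing sequence. By (B1), $\|g_{u_k}\|_2$ is bounded.

**Step 1: the sequence is bounded in $L^2$.** The functions $h_k=d(u_k,\phi)$ vanish q.e. on $F$ and have weak upper gradients $g_{u_k}+g_\phi$. Lemma 1, with the one-piece partition, gives constants $c_k$ such that $\|h_k-c_k\|_2$ is bounded.

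If $|c_k|\to\infty$ along a subsequence, then $h_k/c_k\to1$ in $L^2$ along it. By Lemma 2, the constant $1$ would vanish q.e. on $F$, which is impossible. Hence $D(u_k,\phi)$ is bounded.

**Step 2: the limit map.** For each $n$, take a finite Borel partition $\mathcal P_n$ of $X$ into sufficiently small pieces. Lemma 1 gives maps $s_{n,k},\sigma_n\colon X\to Y$, constant on these pieces, with
$$D(u_k,s_{n,k})\le2^{-n}\ \text{ for all }k,\qquad D(\phi,\sigma_n)\le2^{-n}.\tag{2}$$
After absorbing null pieces into other pieces, we may assume that every piece has positive measure. By Step 1, the sequence $(s_{n,k}(x))_k$ is then bounded for each $x$. Thus
$$s_n(x)=[s_{n,k}(x)]_k$$
defines a step map $s_n\colon X\to Y_\omega$. Ultralimits commute with finite sums, so
$$D(s_n,s_m)=\lim\nolimits_\omega D(s_{n,k},s_{m,k})\le2^{-n}+2^{-m}.$$
Since $Y_\omega$ is complete, $s_n$ converges in $L^2$ to a map $v\colon X\to Y_\omega$.

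**Step 3: McShane's formula.** Using the Kuratowski embedding, regard $Y\subset Y_\omega\subset V:=\ell^\infty(Y_\omega)$.

Fix $n$. Let $y_1^k,\dots,y_L^k$ list the values of $s_{n,k}$ on the pieces of $\mathcal P_n$, in a fixed order, followed by the values of $\sigma_n$. The points $w_i=[y_i^k]_k$ are the corresponding values of $s_n$ and $\sigma_n$. There are finitely many pairs $(i,j)$, so we can choose $k=k(n)\ge n$ with
$$\big|\,\|w_i-w_j\|-d(y_i^k,y_j^k)\,\big|\le2^{-n}\quad\text{for all }i,j.\tag{3}$$
Define $T_n\colon Y\to V$ by the coordinatewise minimum
$$T_n(y)=\min_{1\le i\le L}\big(w_i+d(y,y_i^k)\mathbf 1\big),\tag{4}$$
where $\mathbf 1\in V$ is the constant function $1$.

Each coordinate of $T_n$ is 1-Lipschitz, so $T_n$ is 1-Lipschitz. Moreover,
$$w_j-2^{-n}\mathbf 1\le T_n(y_j^k)\le w_j.$$
The left inequality follows from (3), and the right one by taking $i=j$. So $T_n\circ s_{n,k(n)}$ is uniformly within $2^{-n}$ of $s_n$, and $T_n\circ\sigma_n$ is uniformly within $2^{-n}$ of $\sigma_n$. Together with (2), this gives
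$$T_n\circ u_{k(n)}\to v\quad\text{and}\quad T_n\circ\phi\to\phi\quad\text{in }L^2(X,V).\tag{5}$$

**Step 4: conclusion.** The maps $T_n\circ u_{k(n)}-T_n\circ\phi$ vanish q.e. on $F$, have weak upper gradients $g_{u_{k(n)}}+g_\phi$, and converge to $v-\phi$. By Lemma 2, we may take $v\in N^{1,2}(X,V)$ with $v=\phi$ q.e. on $F$.

The Newtonian function $\operatorname{dist}(v,Y_\omega)$ vanishes a.e., hence q.e. Redefine $v=\phi$ where it is nonzero, so that $v$ takes values in $Y_\omega$. Then $u=P\circ v$ is admissible. By (B0), (B3) and (5),
$$\mathcal E(u)\le\mathcal E(v)\le\liminf_{n\to\infty}\mathcal E(T_n\circ u_{k(n)})\le\lim_{k\to\infty}\mathcal E(u_k).$$
So $u$ is a minimizer. ∎

### Remarks on the hypotheses

**Remark 1.** Suppose that, instead of (B0), we assume only what is used in [G]: $\mathcal E$ is preserved by isometric embeddings and not increased by $P$. Only the last display then needs a different justification.

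For each $n$, attach a copy $Y_n$ of $Y$ to $Y_\omega$ by edges of length $2^{-n}$ from $y_i^{k(n)}$ to $w_i$, and take the shortest-chain metric. By (3), no detour across these edges shortens a distance in $Y_\omega$ or in $Y_n$. So all these spaces are embedded isometrically. By (2), the maps $u_{k(n)}\colon X\to Y_n$ converge to $v$ in $L^2$. Now (B3) gives $\mathcal E(P\circ v)\le\mathcal E(v)\le\lim_k\mathcal E(u_k)$.

Also, if $Y$ is separable, then only separable targets are needed. One replaces $V$ by the closed span of $Y$, the sets $T_n(Y)$ and the values of the $s_n$, and replaces $Y_\omega$ by its intersection with this span.

**Remark 2.** Conditions (B1)–(B3) alone do not imply existence. Take $X=[0,1]$, $\Omega=(0,1)$, $Y=\ell^2$ with orthonormal basis $e_0,e_1,\dots$, and $\phi(t)=te_0$. The set
$$S=\{\tfrac12e_0+(1+\tfrac1n)e_n:n\ge1\}$$
is closed. Put $\mathcal E(u)=\int|u'|^2$ if $\int u\in S$, and $\mathcal E(u)=100\int|u'|^2$ otherwise. For other targets use $\|g_u\|_2^2$. Then (B1)–(B3) hold.

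Among admissible maps with mean $\frac12e_0+b$, the least value of $\int|u'|^2$ is $1+12|b|^2$, attained by $te_0+6t(1-t)b$. So the infimum of $\mathcal E$ is $13$, and it is not attained.

## 4. Interior Hölder regularity

### Statement and previous results

Now let $X$ be complete, not necessarily compact, and let $Y$ be a complete CAT(0) space. For real functions write $\delta f=f(x)-f(y)$, and for maps write $\delta u=d(u(x),u(y))$. Given a rate function $c(x,\varepsilon)>0$, put
$$dm_\varepsilon=\frac{\mathbf 1_{\{d(x,y)<\varepsilon\}}}{\varepsilon^2c(x,\varepsilon)}\,d\mu(x)\,d\mu(y),\qquad E(u)=\sup_{\varphi\in C_c(X,[0,1])}\limsup_{\varepsilon\to0}\int\varphi(x)(\delta u)^2\,dm_\varepsilon .$$

*Property $\mathcal C$* [G, Definition 4.2] consists of two conditions.

- **(C1)** The formula $Q(f,h)=\lim_{\varepsilon\to0}\int\delta f\,\delta h\,dm_\varepsilon$ defines a regular strongly local Dirichlet form. Its intrinsic distance $d_0$ is locally bi-Lipschitz equivalent to $d$.
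- **(C2)** The space $(X,d_0,\mu)$ is complete and locally doubling. Locally, $\int_B|f-\langle f\rangle_B|^2d\mu\le Cr^2\,\Gamma(f)(\lambda B)$ for balls $B$ of radius $r$, where $\Gamma(f)=\Gamma(f,f)$ is the energy measure of $Q$.

As in [G], the local domain of $Q$ is identified with $N^{1,2}_{\rm loc}(X)$; see [KZ, Theorem 2.2]. From now on, balls are $d_0$-balls.

Let $\Omega$ be open. We call $u\in N^{1,2}_{\rm loc}(X,Y)$ a *minimizer in $\Omega$* if $E(u)<\infty$ and $E(u)\le E(\tilde u)$ for all competitors $\tilde u$. A *competitor* is a map in $N^{1,2}_{\rm loc}(X,Y)$ equal to $u$ outside a compact subset of $\Omega$. Solutions of the Dirichlet problem are minimizers.

**Theorem B.** *Under property $\mathcal C$, every minimizer in $\Omega$ has a representative that is locally Hölder continuous in $\Omega$.*

Guo [G, Theorem 1.6] proves this under either of two extra assumptions.

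1. The target $Y$ is locally doubling. The proof uses Lin's covering argument [L].
2. The approximate energy densities of $Y$-valued maps converge to measures ("strong property $\mathcal C$"). The proof follows Jost [J], with Green function estimates and the weak Harnack inequality.

These two methods are also the ones used in the recent parabolic results [LSSW] and [ZZ]. Theorem B removes both extra assumptions, and one argument covers both cases. We use Jost's radial variation and Moser's logarithmic test function [M].

Besides the Leibniz, chain, truncation and Cauchy–Schwarz rules for $\Gamma$, we need two scalar facts. A *test function* is a bounded nonnegative Newtonian function with compact support in the open set under consideration. A function $f$ is *subharmonic* if $Q(f,\eta)\le0$ for all test functions $\eta$. The following hold uniformly for small balls $B$, of radius $r$, near any given point.

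- **Cutoffs** [S, Lemma 1]. There is a Lipschitz test function $\eta$ in $2B$ with $\eta=1$ on $B$ and $\Gamma(\eta)\le4r^{-2}\mu$.
- **Mean value inequality** [BM, Theorem 5.4]. If $f\ge0$ is subharmonic in a neighbourhood of $\overline{2B}$, then
$$\operatorname*{ess\,sup}_B f^2\le C\langle f^2\rangle_{2B}.\tag{6}$$

### The first variation

Let $u$ be a minimizer in $\Omega$, and put $v_p=d(u,p)$ for $p\in Y$.

**Lemma 3.** *Each $v_p$ is subharmonic and locally bounded in $\Omega$. For all $p,q\in Y$ and all test functions $\eta$,*
$$\int\eta\,d\Gamma(v_q)\le-Q(v_p^2,\eta).\tag{7}$$

Allowing $q\ne p$ in (7) is what makes an energy measure for $u$ unnecessary.

*Proof.* We use minimality in the following form. Suppose a competitor satisfies
$$(\delta\tilde u)^2\le(\delta u)^2+\sum_i\delta f_i\,\delta h_i,$$
where the sum is finite, the $f_i$ and $h_i$ are locally Newtonian in $\Omega$, and the $h_i$ have compact support in $\Omega$. In the definition of $E$ we may restrict to $\varphi$ equal to $1$ near these supports. Then (C1) gives $E(\tilde u)\le E(u)+\sum_iQ(f_i,h_i)$. Hence $\sum_iQ(f_i,h_i)\ge0$.

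Write $v=v_p$. Given a measurable $t\colon X\to[0,1]$, let $\tilde u(x)$ be the point of the geodesic $[p,u(x)]$ at distance $t(x)v(x)$ from $p$. Triangle comparison and the Euclidean law of cosines give
$$(\delta\tilde u)^2\le(\delta(tv))^2+t(x)t(y)\big[(\delta u)^2-(\delta v)^2\big].\tag{8}$$
The bracket is nonnegative, and $\delta\tilde u\le|\delta(tv)|+\delta u$. So $\tilde u$ is a competitor whenever $tv\in N^{1,2}_{\rm loc}$ and $t=1$ outside a compact subset of $\Omega$. Let $0\le\eta\le1$ be a test function and $0<s<1$.

First choose $t$ so that $tv=(v-s\eta)_+$, with $t=1$ where $v=0$. Then $tv=v-h$ with $h=\min(v,s\eta)$, and (8) gives
$$(\delta\tilde u)^2\le(\delta u)^2+\delta(h-2v)\,\delta h.$$
Since $\Gamma(v-h)\le\Gamma(v-s\eta)$, minimality yields
$$0\le Q(h-2v,h)\le-2sQ(v,\eta)+s^2Q(\eta,\eta).$$
Dividing by $s$ and letting $s\to0$ shows that $v$ is subharmonic. By (6) it is locally bounded, so $v^2\in N^{1,2}_{\rm loc}(\Omega)$. The same holds for $v_q$.

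Next take $t=1-s\eta$. The right side of (8) equals $t(x)t(y)(\delta u)^2+\delta t\,\delta(tv^2)$. Using $t(x)t(y)\le\frac12(t(x)+t(y))$ and $\delta u\ge|\delta v_q|$, we get
$$(\delta\tilde u)^2\le(\delta u)^2-s\,\frac{\eta(x)+\eta(y)}2(\delta v_q)^2-s\,\delta(tv^2)\,\delta\eta .$$
We have the algebraic identity
$$\frac{\eta(x)+\eta(y)}2(\delta v_q)^2=\delta v_q\,\delta(\eta v_q)-\tfrac12\,\delta(v_q^2)\,\delta\eta,$$
and the Leibniz rule gives $Q(v_q,\eta v_q)-\frac12Q(v_q^2,\eta)=\int\eta\,d\Gamma(v_q)$. Minimality therefore gives
$$\int\eta\,d\Gamma(v_q)\le-Q(v^2,\eta)+sQ(\eta v^2,\eta).$$
Let $s\to0$. ∎

By (7) and the Riesz representation theorem, there is a Radon measure $\nu_p$ on $\Omega$ with $\int\eta\,d\nu_p=-Q(v_p^2,\eta)$ for Lipschitz test functions $\eta$. It satisfies
$$\Gamma(v_q)\le\nu_p\quad\text{on }\Omega,\text{ for every }q\in Y.\tag{9}$$

### Proof of Theorem B

Define the radius of the image of a ball by
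$$\rho(B)=\inf_{p\in Y}\operatorname*{ess\,sup}_B v_p,$$
and put $\Lambda=40\lambda^2$. We claim that there is $\theta<1$ such that
$$\rho(B)\le\theta\,\rho(\Lambda B)\tag{10}$$
for all small balls $B$ near a given point of $\Omega$.

Let $B$ have radius $r$, and put $B'=10\lambda B$. Take $M>\rho(\Lambda B)$ and choose $p$ with $\operatorname{ess\,sup}_{\Lambda B}v_p<M$. On $\Lambda B$ define
$$w=1-v_p^2/M^2,\qquad f=-\log w\ge0,\qquad m=\langle f\rangle_{2B'} .$$
The function $w$ is bounded away from zero. For test functions $\eta$ in $\Lambda B$, the chain rule and (7) give
$$Q(f,\eta)+\int\eta\,d\Gamma(f)=-Q(w,\eta/w)\le0.$$
So $f$ is subharmonic. Replacing $\eta$ by $\eta^2$ and using Cauchy–Schwarz gives $\int\eta^2d\Gamma(f)\le4Q(\eta,\eta)$. Using a cutoff for $2\lambda B'$ and then (C2), we obtain
$$\Gamma(f)(2\lambda B')\le Cr^{-2}\mu(B),\qquad\langle|f-m|^2\rangle_{2B'}\le C.\tag{11}$$

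We now bound $\rho(B)$ in two ways.

*A bound for small $m$.* By (6) and (11), $f\le C(1+m)$ a.e. on $B$. Hence
$$\rho(B)^2\le M^2\big(1-e^{-C(1+m)}\big).\tag{12}$$

*A bound for large $m$.* Suppose $m>0$. We have
$$mw=(m-f)e^{-f}+fe^{-f}\le|m-f|+1,$$
so $\langle w^2\rangle_{2B'}\le C/m^2$ by (11). With a cutoff $\eta$ for $B'$,
$$\frac{\nu_p(B')}{M^2}\le Q(w,\eta)=-\int w\,d\Gamma(f,\eta)\le\Gamma(f)(2B')^{1/2}\Big(\int w^2\,d\Gamma(\eta)\Big)^{1/2}\le\frac{C\mu(B)}{r^2m}.$$
By (9) and (C2), Lemma 1 applies with $U=2B$, the one-piece partition, scale $4r$ and $\nu=\nu_p|_{B'}$. Indeed, all the dilated balls in (1) lie in $(2+8\lambda)B\subset B'$. The lemma gives a point $q\in Y$ with $\langle v_q^2\rangle_{2B}\le CM^2/m$. Applying (6) to $v_q$,
$$\rho(B)^2\le CM^2/m.\tag{13}$$

Let $C_0$ be a constant valid in both (12) and (13). Use (12) if $m\le2C_0$, and (13) otherwise. Letting $M\downarrow\rho(\Lambda B)$ proves (10) with
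$$\theta^2=\max\big\{\tfrac12,\ 1-e^{-C_0(1+2C_0)}\big\}.$$

Iterating (10) and using local boundedness gives $\rho(B(x,r))\le Kr^\alpha$, locally uniformly in $x$, where $\alpha=\log(1/\theta)/\log\Lambda$. The essential ranges of $u$ on the balls $B(x,r)$ are nonempty, closed and nested, with diameter at most $2Kr^\alpha$. Since $Y$ is complete, they shrink to a point $\hat u(x)$.

The essential range on $B(x,r)$ contains $\hat u(x')$ for every $x'\in B(x,r)$, and contains $u(x')$ for almost every such $x'$. Hence $\hat u=u$ a.e., and $\hat u$ is locally $\alpha$-Hölder for $d_0$. By (C1), it is also locally $\alpha$-Hölder for $d$. ∎
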